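\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Proper Thinness and Signed Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every fixed $k$, the complexity of recognizing proper $k$-thin graphs. These
graphs generalize proper interval graphs (the case $k=1$), and the problem was open for every
$k \geq 2$. We show that it is solvable in polynomial time for $k=2$, and NP-complete for each
$k \geq 3$. The same holds when the partition of the vertices into $k$ classes is given. Our
description of these graphs resembles that of signed-interval digraphs. For two classes, we describe each
vertex by two intervals, which may be negative, and show that only polynomially many placements
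of these intervals need to be considered. For three classes, we encode a packing problem in a
loopless graph, and then force its partition by turning the classes into near-cliques with loops.
We close with some remaining questions.
\end{abstract}

\section{Introduction}

A graph is {\em reflexive} if every vertex has a loop, and {\em irreflexive} if no vertex has one.
Unless we say otherwise, our graphs are reflexive, so the neighborhood $N(v)$ contains $v$. When
the vertices are linearly ordered, we say that an edge $uw$ {\em covers} the vertices that lie
strictly between $u$ and $w$.

A {\em $k$-layout} of a graph $G$ is a linear ordering $<$ of $V(G)$, together with a partition
of $V(G)$ into $k$ {\em classes} (possibly empty), such that
\begin{equation}\tag{$*$}
\text{if an edge $uw$ covers a vertex $z$ in the class of $w$, then $uz \in E(G)$.}
\end{equation}
Either end of the edge may play the role of $w$. A graph is {\em proper $k$-thin} if it has a
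$k$-layout, and the least such $k$ is its {\em proper thinness} \cite{be}. (In the literature, the
ordering and the partition are called {\em strongly consistent}.) The proper $1$-thin graphs are
exactly the proper interval graphs \cite{lo}. If $(*)$ is imposed only when $w<u$, one obtains the
{\em $k$-thin} graphs of Mannino, Oriolo, Ricci and Chandran \cite{morc}, which generalize interval
graphs.

Many optimization problems can be solved in polynomial time on proper $k$-thin graphs, provided
that $k$ is fixed and a layout is supplied \cite{be}. It is therefore natural to ask whether a
layout can be found. Bonomo and de Estrada \cite{be} raised the recognition problem. They showed
that a best partition for a given ordering can be computed in polynomial time, and that it is
NP-complete to decide whether a given partition, with arbitrarily many classes, has a suitable
ordering. For each fixed $k \geq 2$, both the recognition problem and the problem with a given
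partition are listed as open in \cite{bb}.

Shitov \cite{shitov} proved that computing thinness is NP-hard. A recent machine-generated
manuscript, which we know only through the account in \cite{rbb}, shows that recognizing $k$-thin
graphs is NP-complete for every fixed $k \geq 2$, and that computing proper thinness is NP-hard.
The same account records the recognition of proper $k$-thin graphs for fixed $k$ as still open.
For $k=2$, answers were known for trees \cite{trees} and for trivially perfect graphs \cite{rbb}.
We settle the problem for all $k$.

\begin{theorem}\label{main}
Proper $k$-thin graphs can be recognized in polynomial time when $k \leq 2$. For every fixed
$k \geq 3$, their recognition is NP-complete.
\end{theorem}

We take the language of signed intervals from the work of Hell, Huang, McConnell and Rafiey on min orderings
\cite{hhmr}. They describe an ordered digraph by intervals whose end may precede their beginning,
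and they treat loops as entries of the adjacency matrix like any others. Such {\em signed
intervals} suit our problem, since a negative interval records {\em where} an empty neighborhood
lies. Our algorithm first locates the signed intervals of the vertices, and then merges the two
classes according to their midpoints. Our reduction replaces the empty diagonal blocks of an
adjacency matrix by (almost) full ones, loops included. This preserves the constraints between the
blocks, and makes the partition unique.

Two further ingredients are familiar from the study of bandwidth. Dynamic programming over
polynomially many initial segments goes back to Saxe \cite{saxe}, and the packing of paths along a
spine goes back to Garey, Graham, Johnson and Knuth \cite{ggjk}. In our setting the degrees are
unbounded, and a connected graph can have exponentially many feasible initial segments. Most of the
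work lies in showing that few of them are needed.

\section{Signed intervals}

Consider a linear ordering $<$ of $V(G)$ and a partition into classes $V_1,\dots,V_k$. We denote by
$L(v)$ the set of non-neighbors of $v$ that precede $v$, and by $R(v)$ the set of those that follow
$v$. An {\em interval} of a class is a set of vertices that are consecutive within that class.

\begin{proposition}\label{signed}
The ordering and the partition form a layout if and only if
\[
L(v) \subseteq L(w) \text{ and } R(w) \subseteq R(v) \quad \text{for all $v<w$ in the same class.}
\]
In a layout, for every vertex $v$, each class lists first its vertices in $L(v)$, then those in
$N(v)$, and then those in $R(v)$.
\end{proposition}

\begin{proof}
For $v<w$ in the same class, an element of $L(v) \setminus L(w)$ is precisely a vertex $u<v$
adjacent to $w$ and not to $v$. These are the violations of $(*)$ with $u<w$. The sets $R$ account
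in the same way for the violations with $w<u$.

If $z \in L(v)$ followed a neighbor $w$ of $v$ in its class, then $vw$ would cover $z$, contrary
to $(*)$. The argument for $R(v)$ is symmetric, and $L(v)$ precedes $R(v)$ by definition.
\end{proof}

Thus in a layout each vertex $v$ has, in each class $V_j$, a signed interval $[x_v^j,y_v^j]$, where
\[
x_v^j = |L(v) \cap V_j|+1, \qquad y_v^j = |V_j|-|R(v) \cap V_j|.
\]
The vertex $v$ is adjacent to the $i$-th vertex of $V_j$ if and only if $x_v^j \leq i \leq y_v^j$.
The interval is negative exactly when $v$ has no neighbor in $V_j$. Both of its ends move weakly to
the right as $v$ moves along its own class.

We will often use two consequences without comment. The neighbors of any vertex form an interval
of each class. Also, if an edge has both ends in one class, then its ends and the vertices of that
class between them form a clique.

The next lemma plays the role of one of the two forbidden submatrices of a min ordering
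\cite{hhmr}.

\begin{lemma}\label{apart}
In a layout, let $ab$ and $a'b'$ be edges on four distinct vertices, where $a,a'$ are in the same
class and $b,b'$ are in the same class. If $ab'$ and $a'b$ are not edges, then both ends of one of
$ab$, $a'b'$ precede both ends of the other.
\end{lemma}

\begin{proof}
By $(*)$, neither edge covers an end of the other.
\end{proof}

\section{Two classes}

The algorithmic half of Theorem \ref{main} holds in a slightly stronger form.

\begin{theorem}\label{two}
There is a polynomial-time algorithm that finds a $2$-layout of a given graph, or reports that none
exists. This remains true if the classes of some vertices are prescribed.
\end{theorem}

Layouts of the components of a graph can be concatenated, so we assume that $G$ is connected. We
number its vertices $1,\dots,n$ arbitrarily. A partition $(V_1,V_2)$ is {\em feasible} if it is the
partition of some $2$-layout. The following proposition says that there are few ways to place the
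signed intervals of a vertex. We prove it in the next section.

\begin{proposition}\label{few}
One can compute in polynomial time a family $\mathcal L$ of subsets of $V(G)$, such that every
feasible partition has a layout in which $L(v),R(v) \in \mathcal L$ for all $v$.
\end{proposition}

From this we obtain a similar statement about initial segments.

\begin{proposition}\label{prefix}
One can compute in polynomial time a family $\mathcal P$ of subsets of $V(G)$, such that every
feasible partition has a layout whose initial segments all belong to $\mathcal P$.
\end{proposition}

\begin{proof}
Take a layout given by Proposition \ref{few}; we may assume that $\emptyset \in \mathcal L$. Let
$\varphi(v)=|L(v)|-|R(v)|$. Up to an additive constant, this is twice the sum of the midpoints of
the two signed intervals of $v$. Let $\prec$ order the vertices by increasing $\varphi$, with ties
broken by their numbers. Among all layouts with the same partition and the same sets $L(v),R(v)$,
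choose one with the fewest {\em inversions}, i.e., pairs $u<w$ with $w \prec u$.

There is no inversion within a class. Indeed, for such an inversion Proposition \ref{signed} would
give $L(u)=L(w)$ and $R(u)=R(w)$, and hence $N(u)=N(w)$. Exchanging $u$ and $w$ would preserve the
layout property and all the sets $L,R$, and would reduce the number of inversions.

No edge is an inversion either. Otherwise, take such an edge $uw$, with $u<w$, covering as few
vertices as possible. Its ends are in different classes. Suppose it covers a vertex $z$. If $z$ is
in the class of $u$, then $zw$ is an edge and $w \prec u \prec z$. If $z$ is in the class of $w$,
then $uz$ is an edge and $z \prec w \prec u$. Both contradict the choice of $uw$, so $u$ and $w$
are consecutive. Exchanging them changes neither the sets $L,R$ nor the order within a class. By
Proposition \ref{signed} we obtain a layout with fewer inversions, a contradiction.

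Now let $S$ be an initial segment, and let $T=V(G) \setminus S$. Put
\[
S'=\bigcup_{z \in S} L(z) \subseteq S, \qquad T'=\bigcup_{z \in T} R(z) \subseteq T, \qquad
W=V(G) \setminus (S' \cup T').
\]
By Proposition \ref{signed}, each of $S',T'$ is a union of two members of $\mathcal L$. A vertex of
$W \cap S$ has no later non-neighbor in $S$, and a vertex of $W \cap T$ has no earlier non-neighbor
in $T$. Hence $W \cap S$ and $W \cap T$ are cliques, and
\begin{equation}\label{sides}
L(z)=S \setminus N(z), \quad R(z)=T \setminus N(z) \qquad \text{for all } z \in W.
\end{equation}

The complement of $G[W]$ is therefore bipartite, with parts $W \cap S$ and $W \cap T$. It has at
most two nontrivial components. For otherwise, two vertices of $W \cap S$ from different nontrivial
components would be in the same class, and by (\ref{sides}) their sets $R$ would be incomparable.
Let $W_0$ be the set of isolated vertices of this complement. Given $S'$ and $T'$, there are at
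most four possibilities for $S \setminus W_0$.

For $z \in W_0$, equation (\ref{sides}) gives $\varphi(z)=|S' \setminus N(z)|-|T' \setminus N(z)|$.
So the restriction of $\prec$ to $W_0$ can be computed from $S'$ and $T'$. As $W_0$ is a clique and
no edge is an inversion, $S \cap W_0$ is an initial segment of $W_0$ under $\prec$. We obtain
$\mathcal P$ by trying all of these at most $4(n+1)|\mathcal L|^4$ choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
We build a layout from left to right. A {\em state} consists of a set $S \in \mathcal P$ of placed
vertices and, for each class $V_j$ that is already in use, its last vertex $p_j$ and the set
$S_j \in \mathcal P$ of vertices placed before $p_j$.

We may append a vertex $v \notin S$ to $V_j$ if $S \cup \{v\} \in \mathcal P$, the prescription
allows it, and, when $p_j$ exists,
\[
N(v) \cap S_j \subseteq N(p_j) \qquad \text{and} \qquad N(p_j) \setminus S \subseteq N(v).
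\]
The pair $(p_j,S_j)$ is then replaced by $(v,S)$, and $S$ by $S \cup \{v\}$. The two conditions say
that $L(p_j) \subseteq L(v)$ and $R(v) \subseteq R(p_j)$. By Proposition \ref{signed}, the sequences
of steps from $S=\emptyset$ to $S=V(G)$ are exactly the layouts that respect the prescription and
have all initial segments in $\mathcal P$. By Proposition \ref{prefix}, there is such a sequence
whenever the required layout exists. There are polynomially many states, so a graph search finds it.
\end{proof}

\section{The non-neighbors of a vertex}

In this section we prove Proposition \ref{few}. We must split the non-neighbors of a vertex $v$
into $L(v)$ and $R(v)$. We will group them into pieces, each lying on one side of $v$. Apart from a
bounded number of exceptions, a piece either reveals its side by a simple test, or is of one of five
types. Pieces of the same type can be sorted.

Fix a $2$-layout of the connected graph $G$ and a vertex $v$, and name the classes so that
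$v \in V_1$. Write $L,R$ for $L(v),R(v)$, and write $L_j,N_j,R_j$ for the intersections of
$L,N(v),R$ with $V_j$. Let $\ell_j$ be the last vertex of $L_j$ and $r_j$ the first vertex of $R_j$,
when these sets are nonempty. All our definitions are symmetric under reversing the ordering, so we
usually argue on the left only. By Proposition \ref{signed},
\begin{equation}\label{ell}
\text{a vertex with a neighbor in $L_j$ and a neighbor in $N_j$ is adjacent to $\ell_j$.}
\end{equation}
Recall that each vertex is its own neighbor.

If $\ell_2$ and $r_2$ exist and are adjacent, let $K=(N(\ell_2) \cap N(r_2)) \setminus N(v)$;
otherwise let $K=\emptyset$. Let $M$ be the set of vertices of $N(v)$ that have neighbors in both
$L$ and $R$.

\begin{lemma}\label{km}
The sets $K$ and $M$ have the following properties.
\begin{itemize}
\item[(a)] $K \subseteq V_2$, and every edge between $L$ and $R$ has both ends in $K$.
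\item[(b)] $M \subseteq N_2$, and $M$ consists of the vertices of $N(v)$ that are adjacent to one of
$\ell_1,\ell_2$ and to one of $r_1,r_2$.
\item[(c)] If $K \neq \emptyset$, then $K \cup M$ is an interval of $V_2$ whose first and last
vertices are in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
An edge between $L$ and $R$ covers $v$, so by $(*)$ both its ends are in $V_2$. They form a clique
with $\ell_2$ and $r_2$, and so they are in $K$. Conversely, each vertex of $K$ is an end of such an
edge. This proves (a).

By Proposition \ref{signed}, a vertex $w \in N_1$ has no neighbor in $R$ if $w \leq v$, and none in
$L$ if $w \geq v$. Hence $M \subseteq N_2$. A vertex of $N_2$ has a neighbor in $N_1$, namely $v$,
and one in $N_2$, namely itself. So (b) follows from (\ref{ell}).

If $K \neq \emptyset$, then $N_2$ lies between the adjacent vertices $\ell_2,r_2 \in K$. Thus
$M=N_2$ and $K \cup M=V_2 \cap N(\ell_2) \cap N(r_2)$, which gives (c).
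\end{proof}

Let $H$ be obtained from $G$ by deleting all edges inside $N(v)$, all edges inside $K$, and all
edges incident with $M$. A {\em piece} is the vertex set of a component of $H$ that is not contained
in $N(v)$. By Lemma \ref{km}(a) and the definition of $M$, no piece meets both $L$ and $R$. We speak
of {\em left} and {\em right} pieces accordingly. No piece meets $M \cup \{v\}$.

If $M \neq \emptyset$, let $U$ be the set of vertices of $V_1$ adjacent to all of $M$; otherwise let
$U=\emptyset$. Note that $U$ is an interval of $V_1$. The {\em markers} are $\ell_1,\ell_2,r_1,r_2$
and the first and last vertices of each of $N_1,K,M,U$, as far as they exist. There are at most
twelve. A piece is {\em unmarked} if it contains no marker. Finally, put
$O=V(G) \setminus (N(v) \cup K)$, and
\[
I(z)=\begin{cases}
N_1 & \text{if } z \in N(v),\\
K \cup M & \text{if } z \in K,\\
M & \text{if } z \in O.
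\end{cases}
\]

\begin{lemma}\label{unmarked}
Let $X$ be an unmarked left piece, and let $z \in X$.
\begin{itemize}
\item[(a)] $z<v$ and $z \notin N_2$. If $z \in N_1$, then $z$ has no neighbor in $L_1$.
\item[(b)] Every neighbor of $z$ outside $X$ is in $I(z)$. If $z \in O$ has a neighbor in $M$, then
$z \in V_1$ and $z$ has no neighbor in $X \cap V_2$.
\item[(c)] If $z$ has a neighbor in $I(z)$, then it is adjacent to the first vertex of $I(z)$.
\item[(d)] No edge $uw$ of $H[X]$ covers a vertex outside $X$ in the class of $w$.
\end{itemize}
\end{lemma}

\begin{proof}
No vertex of $X \setminus K$ has neighbors in both $L_j$ and $N_j$, as (\ref{ell}) would then put
$\ell_j$ in $X$. We apply this observation to prove (a) and (b).

If $z \in N(v)$, then $z$ has a neighbor in $L$. As $z$ is adjacent to $v \in N_1$, it has no
neighbor in $L_1$. So it has one in $L_2$, and hence none in $N_2$. In particular $z \in N_1$, and
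all its neighbors outside $X$ are in $N_1$. Also $z<v$, since $z$ has a neighbor in $L$.

If $z \notin N(v)$, then $z \in L$, and its neighbors outside $X$ are in $I(z)$ by the definition of
$H$. If $z \in O$ has a neighbor in $M \subseteq N_2$, then it has none in $L_2$. Since
$X \cap V_2 \subseteq L_2$ and $z$ has a loop, (b) follows.

For (c), let $f$ be the first vertex of $I(z)$. If $z \in N_1$, then $f \leq z<v$ and $fv$ is an
edge inside $V_1$. If $z \in K$, then $f \leq z<r_2$ and $fr_2$ is an edge inside $V_2$. In both
cases $fz$ is an edge. If $z \in O$ has a neighbor $m \in M$ other than $f$, then $z \in V_1$.
Either $zm$ covers $f$ or $fv$ covers $z$, and again $fz$ is an edge.

For (d), suppose $uw$ covers such a vertex $y$. Then $uy$ is an edge, so $y \in I(u)$. If
$u \in N_1$, then $w$ is a neighbor of $u$ in $L_1$, contrary to (a). If $u \in O$, then $y \in M$
and $w \in X \cap V_2$, contrary to (b). If $u \in K$, then $w \in L_2 \setminus K$. So $w$ precedes
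the interval $K \cup M$, and is adjacent to its first vertex. This puts a marker in $X$, a
contradiction.
\end{proof}

We draw two conclusions. First,
\begin{equation}\label{span}
\text{at most two unmarked pieces have vertices on both sides of any given vertex.}
\end{equation}
Otherwise three such pieces would each have an edge of $H$ crossing the gap just before that vertex.
Two of these edges would have their left ends in the same class, contrary to Lemma
\ref{unmarked}(d).

Second, suppose a vertex $z$ of an unmarked piece is adjacent to the first vertex of $I(z)$ but not
to the last. By the mirror image of Lemma \ref{unmarked}(c), the piece is a left piece. If $z$ is
adjacent to the last vertex but not to the first, it is a right piece. In either case we call the
piece {\em decided}.

A piece is {\em free} if it is unmarked, is not decided, and has no marker between two of its
vertices.

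\begin{lemma}\label{types}
Every free piece $X$ is of one of the five types below, where the sets $X \cap V_j$ are nonempty
unless stated otherwise. Each vertex of $X \cap V_j$ is adjacent to all of $A_j$, and has no other
neighbors outside $X$.
\begin{center}
\upshape
\begin{tabular}{c|cc|cc}
type & $X \cap V_1$ & $X \cap V_2$ & $A_1$ & $A_2$\\ \hline
1 & in $N_1$ & in $K$ & $N_1$ & $K \cup M$\\
2 & in $N_1$ & in $O$ & $N_1$ & $\emptyset$\\
3 & in $O$ & in $K$ & $\emptyset$ & $K \cup M$\\
4 & empty & in $K$ & -- & $K \cup M$\\
5 & in $O$ & empty & $M$ & --
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
As $X$ is not decided, Lemma \ref{unmarked}(c) shows that each $z \in X$ is adjacent to all of
$I(z)$ or to none of it. When $z \notin O$ the former holds, since $z \in I(z)$. By the choice of
the markers, $X \cap V_1$ is contained in $N_1$ or in $O$, and is contained in $U$ or disjoint from
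it. Likewise, $X \cap V_2$ is contained in $K$ or in $O$.

Suppose a vertex of $X \cap O$ has a neighbor in $M$. Then it lies in $U$, and so
$X \cap V_1 \subseteq U \cap O$. Lemma \ref{unmarked}(b) and the connectivity of $X$ give
$X \cap V_2=\emptyset$. This is type 5.

Otherwise no vertex of $X \cap O$ has a neighbor outside $X$. As $G$ is connected and $v \notin X$,
the piece meets $N_1$ or $K$. Since it is not contained in $N_1$, it is of one of the types 1--4.
\end{proof}

The type of a free piece is determined by which of $N(v),K,O$ it meets, so it can be found without
knowing the classes. Note also that in types 1--4 each nonempty $A_j$ is an interval of $V_j$
containing $X \cap V_j$. In particular, in these types every edge leaving $X$ has both ends in one
class $V_j$, and both ends in $A_j$.

\begin{lemma}\label{move}
Let $X$ be a free left piece and $Y$ a free right piece of the same type. Remove $X$ from the
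ordering, and reinsert it consecutively, in its old internal order, just before the first vertex $y$
of $Y$. The result is a layout with the same partition.
\end{lemma}

\begin{proof}
In the old ordering, $X$ precedes $v$ and $Y$ follows $v$. Suppose that in the new ordering an edge
$uw$ covers $z$, where $w,z \in V_j$ and $uz \notin E(G)$. If $u,w \in X$, then $z \in X$, and the
old ordering violates $(*)$ as well.

Suppose exactly one end $x$ of $uw$ is in $X$, and let $e$ be the other end. First let $z \notin X$.
If $x<z<e$ in the new ordering, then the same holds in the old one. If $e<z<x$, then $e$ and $z$
precede $Y$. By Lemma \ref{types}, we obtain a violation in the old ordering on replacing $x$ by a
vertex of $Y$ in the same class. Next let $z \in X$. If $w=x$, then $u \in A_j$, and so $uz$ is an
edge. If $u=x$, then the type is not 5, since there $w \in V_2$ and $z \in V_1$. So $u,w,z$ all lie
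in $A_j$, and again $uz$ is an edge.

Thus $u,w \notin X$. As the old ordering is a layout, we must have $z \in X$, and so $u \notin A_j$.
From now on we work in the old ordering. There, one end of $uw$ precedes $y$ and the other does not.

We claim that neither end is in $Y$. If $w \in Y$, then $u \in A_j$, which is false. If $u \in Y$,
then the type is not 5, since there $w \in V_2$ and $j=1$. So the edge $uw$ leaving $Y$ has both
ends in $A_j$, which is again false. Therefore $uw$ covers $y$.

Since $u \notin A_j$, the edge $uw$ covers no vertex of $(X \cup Y) \cap V_j$. Hence $y \notin V_j$,
the type is 1, 2 or 3, and both $u$ and $w$ lie after $z$ and before all of $Y \cap V_j$. Moreover,
$y$ has no neighbor in $V_j \setminus Y$. It follows that $u \in V_j$, as otherwise $(*)$ would make
$w$ adjacent to $y$.

If $A_j \neq \emptyset$, it is an interval of $V_j$ containing $z$ and $Y \cap V_j$, and so it
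contains $u$, a contradiction. If $A_j=\emptyset$, then the type is 2 or 3, and $Y \setminus V_j$
spans no edge of $H$. So $y$ has a neighbor $y' \in Y \cap V_j$. The edge $yy'$ covers the later end
of $uw$. By $(*)$, this end is a neighbor of $y$ in $V_j \setminus Y$, a final contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
Fix a feasible partition. Among its layouts, choose the one for which the sequence of positions of
the vertices $1,2,\dots,n$ is lexicographically least. Consider any vertex $v$, with the notation
above. For a piece $X$, let $\mu(X)$ be the least number of a vertex of $X$.

We declare some pieces {\em exceptional}. These include the pieces that contain a marker, and those
that have vertices on both sides of a marker. In addition, for each type that has a free right
piece, let $Y$ be the free right piece of that type whose first vertex $y$ comes last. Then $Y$ is
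exceptional, and so are the pieces with vertices on both sides of $y$. By (\ref{span}), there are at
most $12+24+15=51$ exceptional pieces. Every other piece is decided or free.

Let $X$ be a free left piece, and let $Y'$ be a free right piece of the same type that is not
exceptional. Then $Y'$ lies between $v$ and the vertex $y$ chosen for that type. Move $X$ to just
before $y$, as in Lemma \ref{move}. Only vertices of $X$ move to the right, and all vertices of $Y'$
move to the left. If $\mu(Y')<\mu(X)$, then the vertex of least number that moves at all moves to
the left, contrary to our choice of layout. Hence $\mu(X)<\mu(Y')$. So each type has a {\em
threshold} in $\{0,\dots,n\}$, such that a non-exceptional free piece of that type is a left piece
if and only if its value of $\mu$ is at most the threshold.

We can now compute $L(v)$ and $R(v)$ from the following data:
\begin{itemize}
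\item the vertex $v$, and the markers with their roles;
\item one vertex from each exceptional piece, and the side of that piece;
\item the five thresholds.
\end{itemize}
Indeed, $v$ and the markers determine $K$ and, by Lemma \ref{km}(b), also $M$. So they determine
$H$, the pieces, and the first and last vertex of each $I(z)$. The side of an exceptional piece is
given. Any other piece is decided, or has its side determined by its type and the threshold.

The data consist of a bounded number of vertices, bits, and integers from $\{0,\dots,n\}$. We try
all possibilities, discard those for which the computation fails, and let $\mathcal L$ consist of
all the sets obtained.
\end{proof}

\section{Three classes}

With two classes, an edge joining different classes covers only neighbors of its ends. With three
classes this is no longer so, and two unrelated paths can wind around each other. We show that they
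must then advance at the same speed, which allows us to measure lengths.

\begin{theorem}\label{three}
Recognizing proper $3$-thin graphs is NP-complete.
\end{theorem}

Membership in NP is clear. We reduce from {\sc 3-Partition}. An instance consists of positive
integers $B,s_1,\dots,s_{3m}$, with $B/4<s_i<B/2$ and $\sum s_i=mB$. The question is whether the
$s_i$ can be divided into $m$ groups, each of sum $B$. This is NP-complete even when the numbers are
written in unary \cite{gj}. We may assume that $m \geq 56$, as smaller instances can be solved
directly.

We first construct an irreflexive graph $J$, properly colored by the integers modulo $3$. Let
$D=3B+6$.
\begin{itemize}
\item The {\em spine} is a path $f_0f_1\dots f_{mD+1}$, where $f_i$ has color $i$. We write
$e_i=f_if_{i+1}$.
\item The edges $e_{qD}$, $0 \leq q \leq m$, are the {\em stops}. For each stop $e_{qD}$ there is a
vertex $g_q$ of color $2$, adjacent to both its ends.
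\item For each number $s$ in the list $s_1,\dots,s_{3m}$ there is a separate {\em item path}
$t_0t_1\dots t_{3s}$, where $t_h$ has color $h+2$.
\end{itemize}
The reflexive graph $G$ is obtained from $J$ by adding all loops and joining every two vertices of
the same color, except for the pair $g_0,g_m$. It can be constructed in polynomial time.

\begin{lemma}\label{forced}
In every $3$-layout of $G$, the classes are the three color sets.
\end{lemma}

\begin{proof}
For $0<q<m$, consider the triangle formed by $g_q$ and its stop. Record the classes of its vertices
of colors $0$, $1$ and $2$. There are $27$ possible records and at least $55$ triangles, so three
triangles have the same record. Fix distinct colors $i,j$. Let $a_1,a_2,a_3$ be the vertices of
color $i$ in these triangles, and $b_1,b_2,b_3$ the corresponding vertices of color $j$. Then $a_p$
is adjacent to $b_{p'}$ if and only if $p=p'$.

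Suppose all six vertices are in one class. Lemma \ref{apart} then applies to the edges
$a_1b_1,a_2b_2$, and also to the edges $a_1a_2,b_1b_2$. The first two of these four vertices would
form an edge from each pair, which is impossible. Hence the record consists of three different
classes. We name each class by the color it has in the record.

Now suppose a vertex $v$ of color $i$ is in class $j \neq i$. It is adjacent to $a_1,a_2,a_3$. By
Lemma \ref{apart}, we may assume that the edges $a_1b_1,a_2b_2,a_3b_3$ occur one after another in
this order. Then $va_1$ or $va_3$ covers $b_2$, which is in the class of $v$. So $b_2$ is adjacent to
$a_1$ or $a_3$, a contradiction.
\end{proof}

Edges of $G$ between different colors are edges of $J$. So Lemma \ref{forced} and $(*)$ imply that,
in every $3$-layout of $G$,
\begin{equation}\label{third}
\begin{gathered}
\text{if an edge of $J$ covers a vertex from another component of $J$,}\\
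\text{then that vertex and the two ends have three different colors.}
\end{gathered}
\end{equation}

\begin{lemma}\label{wind}
In a $3$-layout of $G$, suppose $e_i$ covers a vertex $t_h$ of an item path. Then
$i \equiv h \pmod 3$, and $e_i$ is not a stop. If $t_h$ is not the last vertex of its path, then
$t_ht_{h+1}$ covers $f_{i+1}$, and $e_{i+1}$ covers $t_{h+1}$.
\end{lemma}

\begin{proof}
By (\ref{third}), $t_h$ has color $i+2$, so $i \equiv h$. If $e_i$ were the stop $e_{qD}$, then $t_h$
would have color $2$ and would be covered by $f_ig_q$ or $g_qf_{i+1}$, contrary to (\ref{third}). In
particular, $e_{i+1}$ exists.

By symmetry, assume $f_i<t_h<f_{i+1}$. The vertex $t_{h+1}$ has the color of $f_i$. So $e_i$ does
not cover $t_{h+1}$, and $t_ht_{h+1}$ does not cover $f_i$. Hence $f_{i+1}<t_{h+1}$. Similarly,
$f_{i+2}$ has the color of $t_h$. So $t_ht_{h+1}$ does not cover $f_{i+2}$, and $e_{i+1}$ does not
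cover $t_h$. Hence $t_{h+1}<f_{i+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Suppose $G$ has a $3$-layout, and consider an item path $t_0\dots t_{3s}$. The vertices
$t_0,g_0,g_m$ are in one class. Since $t_0$ is adjacent to the other two, and they are not adjacent,
$t_0$ lies between them. So some edge of the path $g_0f_1f_2\dots f_{mD}g_m$ covers $t_0$. By
(\ref{third}) it is a spine edge $e_i$.

By Lemma \ref{wind}, $i$ is a multiple of $3$, none of $e_i,\dots,e_{i+3s}$ is a stop, and the edges
of the item path cover $f_{i+1},\dots,f_{i+3s}$. Hence, for some $q$ with $0 \leq q<m$, these $3s$
vertices are among the $3B$ vertices
\[
f_{qD+4},\ \dots,\ f_{qD+3B+3}.
\]
We put $s$ in group $q$. Edges of two different item paths cannot cover the same spine vertex: by
(\ref{third}) they would have the same pair of colors, contrary to Lemma \ref{apart}. So each group
has sum at most $B$, and therefore exactly $B$.

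Conversely, suppose there are groups $0,\dots,m-1$, each of sum $B$. Take the color sets as classes,
order the spine by subscripts, and insert each $g_q$ between the ends of its stop. List the members
of each group in any order. If $s$ is in group $q$, and the earlier members of that group have sum
$\sigma$, insert each vertex $t_h$ of its item path between the ends of $e_{qD+3+3\sigma+h}$. When
the last vertex of one item path and the first vertex of the next fall in the same place, put them
in that order.

Now a spine edge $e_i$ covers only vertices of color $i+2$. An edge of $J$ at $g_q$ covers nothing.
An edge $t_ht_{h+1}$ covers only one vertex, a spine vertex of color $h+1$. So no edge of $J$ covers
a vertex in the class of one of its ends. The edges inside the classes also satisfy $(*)$, since the
only non-adjacent pair within a class is $g_0,g_m$, and these are the first and last vertices of
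their class. Thus we have a $3$-layout.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{two} covers $k=2$, and also $k=1$ (prescribe one class for all vertices). Theorem
\ref{three} covers $k=3$. For larger $k$ we use a construction of Bonomo and de Estrada
\cite{be}, cf.\ \cite{product}. Let $G'$ consist of three disjoint copies of a graph $G$ and a vertex
$w$ adjacent to everything. Then $G'$ is proper $(k+1)$-thin if and only if $G$ is proper $k$-thin.

We recall the short argument. Layouts of the copies can be concatenated, with $w$ in a new class.
Conversely, in a layout of $G'$, some copy contains neither the first nor the last vertex of $G'-w$.
By $(*)$, this copy avoids the class of $w$. Applying the construction $k-3$ times completes the
proof.
\end{proof}

\section{Variants}

Our results also settle the problem in which only the ordering is sought.

\begin{corollary}
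Fix $k$. Deciding whether a given partition of a graph into $k$ classes is the partition of a layout
takes polynomial time if $k \leq 2$, and is NP-complete if $k \geq 3$.
\end{corollary}

\begin{proof}
For $k \leq 2$, use Theorem \ref{two}. For $k=3$, use the graph $G$ of the previous section with its
color sets. For $k>3$, add $k-3$ isolated vertices, each in a class of its own.
\end{proof}

Next we allow some loops to be absent, as in \cite{hhmr}. In such a graph we require $(*)$ also for
$z=u$. In other words, a vertex without a loop has no neighbor in its own class. For reflexive
graphs nothing changes. For irreflexive graphs we obtain the {\em independent} proper thinness of
\cite{product}, and the graphs with a $2$-layout are then the bipartite permutation graphs \cite{bb}.

\begin{corollary}
For graphs with loops on an arbitrary set of vertices, the existence of a $2$-layout can be decided
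in polynomial time.
\end{corollary}

\begin{proof}
Replace each loopless vertex by three pairwise non-adjacent copies with the same neighbors, and add
all loops. (Such substitutions are studied in \cite{product}.) A layout of the old graph gives one
of the new graph, with the three copies consecutive and in the same class.

Conversely, in a layout of the new graph, keep only the middle copy $z$ of each loopless vertex. If
$z$ had a neighbor $w \neq z$ in its class, then the edge from $w$ to one of the other two copies
would cover $z$, contrary to $(*)$. So we obtain a layout of the old graph, and Theorem \ref{two}
applies.
\end{proof}

\section{Algorithms and open problems}

The optimization algorithms of \cite{be} assume that a layout is supplied. By Theorem \ref{two},
this assumption can be dropped for proper $2$-thin graphs. The degree of our polynomial is very
large, and we have not tried to reduce it. A linear-time recognition algorithm is known for
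trivially perfect graphs \cite{rbb}, and a practical algorithm for all graphs would be of interest.
So would a characterization by forbidden induced subgraphs; characterizations by ordered patterns
and by geometric models are discussed in \cite{bb}.

Unless $\mathrm{P}=\mathrm{NP}$, Theorem \ref{three} rules out a recognition algorithm with running
time $n^{f(k)}$, for any function $f$. It also rules out approximating proper thinness within a
factor less than $4/3$. We do not know whether some constant factor can be achieved. Finally, our
reduction relies on loops, both to force the partition and to confine the item paths to the spine.
It does not determine the complexity of finding $3$-layouts of irreflexive graphs.

\end{document}
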